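\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The product-to-sum formula from the solid torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Frohman and Gelca \cite{FG}
that identifies the Kauffman bracket skein algebra of the torus with the
symmetric part of the noncommutative torus. In concrete terms the theorem is
the {\em product-to-sum} formula, by which Chebyshev polynomials of simple
closed curves multiply like cosines.

The idea is to let both algebras act on the skein module of the solid torus,
and to subtract the operator of a cosine from the operator of the
corresponding curve. Resolving a single crossing gives two linear relations
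among these differences. The values of an unknot and of a kink say that the
initial data are zero, so all the differences vanish. The cosines act
faithfully, and the theorem follows.

The proof in \cite{FG} computes the products themselves. It uses an induction
on the intersection number, a Diophantine lemma, and a second induction for
pairs that are not relatively prime. Sallenave \cite{Sal1} obtained similar
results independently, and Bullock and Przytycki \cite{BP} found a
presentation of the algebra. Queffelec and Russell \cite{QR} gave a
diagrammatic proof by comparison with an auxiliary skein module of oriented
curves, an idea that they trace to \cite{Sal2}. (For Sallenave's work we rely
on their account.) In the proof below, no product of curves that cross more
than once is ever resolved. There is no sum over states and no presentation,
and Chebyshev polynomials enter only through the identity
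$T_n(x+x^{-1})=x^n+x^{-n}$. The linear independence of multicurves on the
torus, which is an input in \cite{FG} and \cite{QR}, is here a consequence.

Sections 2 and 3 describe the two algebras and their actions, and Section 4
contains the proof. Section 5, which the proof does not depend on, shows that
the one fact we quote about skein modules can be recovered by the same
argument.

\section{Skein Modules}

We work over $R=\Z[t,t^{-1}]$, and give $t$ a complex value only at the end.
The {\em Kauffman bracket skein module} $K_t(M)$ of an oriented $3$-manifold
$M$ is generated over $R$ by the isotopy classes of framed links in $M$, the
empty link among them, subject to Kauffman's relations \cite{Kau}
\[
L=tL_0+t^{-1}L_\infty,\qquad L\sqcup\bigcirc=(-t^2-t^{-2})L.
\]
Here $L_0$ and $L_\infty$ are the two smoothings of a crossing of $L$. The
relations imply that a kink, that is, a full twist of the framing, multiplies
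a link by $-t^3$ or $-t^{-3}$ according to its sense.

These modules go back to Przytycki \cite{P} and Turaev \cite{Tu}. From their
work we quote only that the skein module of the solid torus is
\[
V=K_t(S^1\times\mathbb{D}^2)=R[\alpha],
\]
the free module on the links $\alpha^n$, $n\geq 0$, made of $n$ parallel
copies of the untwisted core.

Let $K=K_t(\T^2\times I)$, with the product $a*b$ given by placing $a$ above
$b$. A primitive vector $u\in\Z^2$ determines an unoriented simple closed
curve $\gamma_u=\gamma_{-u}$, framed by the torus. Let $T_n$ be the
polynomial with $T_n(x+x^{-1})=x^n+x^{-n}$, and set
\[
(nu)_T=T_n(\gamma_u)\qquad (u\text{ primitive},\ n\geq 0).
\]
Every diagram resolves into families of disjoint essential curves, and on a
torus the curves of such a family are parallel. So $K$ is spanned by the
powers of the $\gamma_u$. Since $T_n$ is monic of degree $n$ for $n\geq1$,
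{\em $K$ is spanned by $1$ and the elements $u_T$, where $u$ runs over the
nonzero vectors up to sign}.

We orient $\T^2\times I$ so that resolving the single crossing of
$\gamma_{1,0}*\gamma_{0,1}$ gives $t\gamma_{1,1}+t^{-1}\gamma_{1,-1}$.
Suppose that $\det(u,v)=1$. Moving the standard basis to $(u,v)$ and to
$(v,-u)$ by elements of $SL_2(\Z)$, we obtain
\begin{equation}\label{one}
\gamma_u*\gamma_v=t\gamma_{v+u}+t^{-1}\gamma_{v-u},\qquad
\gamma_v*\gamma_u=t^{-1}\gamma_{v+u}+t\gamma_{v-u}.
\end{equation}

Attach the solid torus to the bottom of $\T^2\times I$, with $\gamma_{1,0}$
as longitude and $\gamma_{0,1}$ as meridian. This gives an algebra
homomorphism $\rho:K\to\End_R(V)$, and
\begin{equation}\label{init}
\rho(\gamma_{1,0})f=\alpha f,\qquad
\rho(\gamma_{0,1})1=-t^2-t^{-2},\qquad
\rho(\gamma_{1,1})1=-t^{-3}\alpha .
\end{equation}
Indeed, the longitude is parallel to the core, and the meridian bounds a
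disk. The curves $\gamma_{1,\pm1}$ are the core with opposite kinks, so
$\rho(\gamma_{1,\pm1})1=-t^{\pm3\epsilon}\alpha$ for some sign $\epsilon$.
Letting $\gamma_{1,0}*\gamma_{0,1}$ act on $1$ gives
$t^2+t^{-2}=t^{1+3\epsilon}+t^{-1-3\epsilon}$, hence $\epsilon=-1$.

\section{The Noncommutative Torus}

Let $A$ be the $R$-algebra generated by $l^{\pm1}$ and $m^{\pm1}$ with the
relation $lm=t^2ml$. It has the basis $e_{p,q}=t^{-pq}l^pm^q$, in which
$e_ue_v=t^{\det(u,v)}e_{u+v}$. The automorphism $\Theta$ that inverts $l$ and
$m$ sends $e_u$ to $e_{-u}$. So its fixed subalgebra $A^\Theta$ has a basis
made of $1$ and the {\em cosines}
\[
c_u=e_u+e_{-u},
\]
where $u$ runs over the nonzero vectors up to sign. For all $u,v\in\Z^2$,
\begin{equation}\label{cos}
c_uc_v=t^{\det(u,v)}c_{u+v}+t^{-\det(u,v)}c_{u-v}.
\end{equation}
Also $c_{nu}=T_n(c_u)$, because $e_{\pm nu}=e_u^{\pm n}$.

We use the standard action of $A$ by difference operators. Its relation to
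the solid torus is well known. The action of $K$ on $V$ is studied in
\cite{FG} as an application of the product-to-sum formula, and we reverse
that order. Closest to our point of view are Gelca and Uribe \cite{GU}, who
identified the curve operators of the torus at roots of unity with
Weyl-quantized cosines, and Detcherry and Santharoubane \cite{DS}, who used
the action on a handlebody to embed skein algebras in localized quantum tori.

\begin{lemma}\label{faithful}
There is an injective algebra homomorphism $\sigma:A^\Theta\to\End_R(V)$ with
\[
\sigma(c_{1,0})f=\alpha f,\qquad
\sigma(c_{0,1})1=-t^2-t^{-2},\qquad
\sigma(c_{1,1})1=-t^{-3}\alpha .
\]
\end{lemma}

\begin{proof}
Let $A$ act on $R[z,z^{-1}]$ by $l\cdot z^n=z^{n+1}$ and
$m\cdot z^n=-t^{-2n}z^n$. For $s_n=z^n-z^{-n}$ this gives
\begin{equation}\label{act}
c_{p,q}\cdot s_n=(-1)^qt^{-pq}\left(t^{-2qn}s_{n+p}+t^{2qn}s_{n-p}\right).
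\end{equation}
Thus $A^\Theta$ acts on the span $W$ of the $s_n$. We identify $V$ with $W$
by $\alpha^k\mapsto(z+z^{-1})^ks_1$, a map which is unitriangular with
respect to the basis $s_1,s_2,\dots$ of $W$. This defines $\sigma$. The first
formula holds because $c_{1,0}=l+l^{-1}$, and the other two are \eqref{act}
with $n=1$.

Let $a=\sum_p l^pa_p(m)$ be a nonzero element of $A^\Theta$. A nonzero
Laurent polynomial over the domain $R$ has finitely many roots. So for large
$n$ the element $a\cdot z^n=\sum_p a_p(-t^{-2n})z^{n+p}$ is nonzero and
contains only positive powers of $z$, while $a\cdot z^{-n}$ contains only
negative powers. Hence $a\cdot s_n\neq0$.
\end{proof}

\section{The Isomorphism}

We now prove the two theorems of Frohman and Gelca. Both hold over $R$, and
over $\C$ with $t$ equal to any nonzero complex number.

\begin{theorem}[the product-to-sum formula]
For all $p,q,r,s\in\Z$,
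\[
(p,q)_T*(r,s)_T=t^{ps-qr}(p+r,q+s)_T+t^{qr-ps}(p-r,q-s)_T .
\]
\end{theorem}

The proof consists of comparing the two actions on $V$.

\begin{lemma}\label{same}
For every $u\in\Z^2$ one has $\rho(u_T)=\sigma(c_u)$.
\end{lemma}

\begin{proof}
Put $d_u=\rho(u_T)-\sigma(c_u)$, so that $d_{-u}=d_u$. By \eqref{init} and
Lemma~\ref{faithful}, $d_{1,0}=0$, and both $d_{0,1}$ and $d_{1,1}$
annihilate $1$. Whenever $\det(u,v)=1$ and $d_u=0$, we may write
$U=\rho(\gamma_u)=\sigma(c_u)$ and subtract \eqref{cos} from \eqref{one} to get
\begin{equation}\label{diff}
Ud_v=t\,d_{v+u}+t^{-1}d_{v-u},\qquad
d_vU=t^{-1}d_{v+u}+t\,d_{v-u}.
\end{equation}

Take $u=(1,0)$ and $v=(k,1)$, so that $U$ is multiplication by $\alpha$. The
first relation is a three-term recurrence in $k$ with invertible outer
coefficients, and it shows that every $d_{k,1}$, $k\in\Z$, annihilates $1$.
The second shows that the common kernel of the $d_{k,1}$ is closed under
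multiplication by $\alpha$. This kernel is therefore all of $V$. In
particular $d_{0,1}=0$.

Now let $\det(u,v)=1$ and $d_u=d_v=0$, as is the case for the standard basis.
The left sides of \eqref{diff} vanish, so $(t^2-t^{-2})d_{v\pm u}=0$. As $V$
is free, $d_{v\pm u}=0$. Thus the pairs $(u,v\pm u)$ and $(u\pm v,v)$ have
the same property as $(u,v)$. These elementary operations generate
$SL_2(\Z)$, so $d_u=0$ for every primitive $u$. Applying $T_n$ to
$\rho(\gamma_u)=\sigma(c_u)$ gives $d_{nu}=0$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
By the two lemmas, $\rho$ carries the spanning family of $K$ found in
Section 2, term by term, to a basis of $\sigma(A^\Theta)$. Hence $\rho$ is
injective, with image $\sigma(A^\Theta)$. By \eqref{cos}, the two sides of
the formula have the same image under $\rho$, so they are equal in $K$. They
remain equal when $t$ is given a value.
\end{proof}

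\begin{theorem}
There is an isomorphism of algebras $\phi:K_t(\T^2\times I)\to A^\Theta$ such
that
\[
\phi\big((p,q)_T\big)=e_{p,q}+e_{-p,-q}\qquad\text{for all }p,q\in\Z .
\]
\end{theorem}

\begin{proof}
Over $R$, the homomorphisms $\rho$ and $\sigma$ are injective and have the
same image. Take $\phi=\sigma^{-1}\circ\rho$, which has the stated values by
Lemma~\ref{same}.

For a nonzero complex value of $t$, tensor $\phi$ with $\C$ over $R$. The
algebra $K\otimes_R\C$ is the complex skein algebra, since as modules the two
have the same generators and relations. The algebra $A^\Theta\otimes_R\C$ is
the symmetric part of $A\otimes_R\C=\C_t[l,l^{-1},m,m^{-1}]$, since $1$ and
the cosines form a basis of both. An isomorphism remains one after tensoring,
so no value of $t$ is excluded, not even a root of unity.
\end{proof}

\section{The Solid Torus}

By Lemma~\ref{same}, formula \eqref{act} gives the action of every $(p,q)_T$
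on the skein module of the solid torus. In particular the meridian multiplies
$s_n$ by $-t^{2n}-t^{-2n}$, which is the familiar rule for encircling a
Jones-Wenzl idempotent \cite{Lic}.

These eigenvalues also yield the equality $V=R[\alpha]$ quoted in Section~2.
Without assuming it, we still have a linear map $\iota:W\to V$ given by
$(z+z^{-1})^ks_1\mapsto\alpha^k$. It is onto, because diagrams in an annulus
resolve into parallel cores. Embed the solid torus in $S^3$ in the standard
way. The Kauffman bracket of $\iota(s_n)$ is the value of $s_n/s_1$ at
$z=-t^2$, which is nonzero for $n\geq1$. So none of these $\iota(s_n)$ is a
torsion element. This applies to $\alpha=\iota(s_2)$, which is all that the
derivation of \eqref{init} requires.

Now put $d_u=\rho(u_T)\circ\iota-\iota\circ c_u$. The first two paragraphs of
the proof of Lemma~\ref{same} apply, with $U$ read as $\rho(\gamma_u)$ on $V$
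and as $c_u$ on $W$, and give $d_{0,1}=0$. Hence $\ker\iota$ is stable under
$c_{0,1}$, which is diagonal in the basis $s_1,s_2,\dots$ with distinct
eigenvalues. A nonzero kernel would then contain a nonzero multiple of some
$s_n$, and we have just excluded this. So $\iota$ is an isomorphism, and the
only result of skein theory that Theorems 1 and 2 ultimately need is the
existence of the Kauffman bracket in $S^3$.

\end{document}
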